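# The chromatic number of all q-Kneser graphs, and the Hilton–Milner theorem for vector spaces of dimension 2k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the chromatic number of the $q$-Kneser graph $qK_{n:k}$ in all remaining cases, completing the $q$-analogue of Lovász's theorem. We also prove the exact Hilton–Milner theorem for $k$-subspaces of $\mathbb F_q^{2k}$, for every $q$ and every $k\ge4$. Both results follow from a new stability theorem for intersecting families.

## 1. Introduction

Let $V=\mathbb F_q^n$ with $n\ge 2k\ge4$, and let $X$ be the set of $k$-subspaces of $V$. Points and lines are subspaces of dimension 1 and 2. Write ${n\brack k}$ for the Gaussian coefficient and $[n]={n\brack 1}$.

The graph $qK_{n:k}$ has vertex set $X$, with $A\sim B$ when $A\cap B=0$. Its independent sets are the *intersecting families*. A *pencil* is the set of all $k$-spaces through a point or, when $n=2k$, the set of all $k$-spaces in a hyperplane. Pencils are intersecting and have size
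$$N={n-1\brack k-1}.$$

### Previous results

**The chromatic number.** Lovász [11] determined the chromatic number of the ordinary Kneser graph. For $qK_{n:k}$ it was determined

- for $k=2$ by Chowdhury, Godsil and Royle [4];
- for $n>2k$, except when $(q,n)=(2,2k+1)$, by Blokhuis et al. [2];
- for $n=2k$ with $k=3$ or $k<q\log q-q$ by Blokhuis, Brouwer and Szőnyi [3], who conjectured the value $q^k+q^{k-1}$ whenever $n=2k$;
- for $n=2k$ and $q\ge5$ by Ihringer [8].

As recorded in [8], this leaves $n=2k$ with $q\in\{2,3,4\}$, and $n=2k+1$ with $q=2$.

**The Hilton–Milner problem.** For $k\ge3$ and $n\ge2k+1$, an intersecting family $F$ contained in no pencil satisfies
$$|F|\le N-q^{k(k-1)}{n-k-1\brack k-1}+q^k. \tag{1}$$
This is due to Blokhuis et al. [2] and, for $(q,n)=(2,2k+1)$, to Wang, Xu and Zhang [13]. The recent $t$-intersecting extension [10] also assumes $n\ge 2k+1$.

For $n=2k$, the case $k=3$ is treated in [3], and [8] gives a bound that is asymptotically sharp as $q\to\infty$. Ihringer and Kupavskii [9] call the exact result for $n=2k$ "one of the most interesting open problems in this area".

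### New results

**Theorem 1.** *For every prime power $q$ and all $n\ge2k\ge4$,*
$$\chi(qK_{n:k})=\begin{cases}q^k+q^{k-1}&\text{if }n=2k,\\ [n-k+1]&\text{if }n>2k.\end{cases}$$

We prove this for $n=2k$, $k\ge4$ and all $q$, and for $n=2k+1$, $k\ge3$, $q=2$. The other cases are in [2, 3, 4].

**Theorem 2.** *Let $n=2k$ and $k\ge4$, with $q$ arbitrary. An intersecting family contained in no pencil has at most $N-q^{k(k-1)}+q^k$ members. Up to duality, equality holds exactly for the families*
$$\mathcal M(P,T)=\{A\in X: P\le A,\ \dim(A\cap T)\ge2\}\cup\{A\in X:A\le T\},$$
*where $P$ is a point of a $(k+1)$-space $T$.*

**Theorem 3.** *Let $n=2k$, $k\ge4$ and $e=q^{1-k}$. Let $F$ be intersecting, with $|F|=\alpha N$. In each case below, some pencil contains more than $\frac89|F|$ members of $F$ and misses at most $\kappa(N-|F|)$ of them.*

- (a) *$\alpha\ge\max(8,2q+2)\,e$ and $\kappa=6e^2/(5\alpha)$.*
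- (b) *$(q,k)=(2,5)$, $\alpha\ge 9/32$ and $\kappa=1/51$.*
- (c) *$(q,k)=(2,4)$, $\alpha\ge0.47$ and $\kappa=1/127$.*

### Method

We follow the idea that D'haeseleer, Metsch and Werner [5] used to colour Kneser graphs of flags. Each large colour class is split into a generic part, lying in a pencil, and a small special part. The vertices missed by these pencils then turn out to be too many for the special parts and the small classes to cover.

Over small fields this requires structural information far below the Hilton–Milner bound, and Theorem 3 supplies it. Its proof is spectral, as in [8], and its moment argument is in the spirit of Friedgut, Kalai and Naor [7].

## 2. Three lemmas on intersecting families

We use the standard decomposition $\mathbb R^X=E_0\perp\dots\perp E_k$; see [6]. Here $E_0+\dots+E_j$ is spanned by the functions $1_S$ with $\dim S=j$, where $1_S(A)=1$ if $S\le A$ and $1_S(A)=0$ otherwise. The adjacency operator of $qK_{n:k}$ acts on $E_j$ as
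$$\lambda_j=(-1)^jq^{k(k-j)+\binom j2}{n-k-j\brack k-j}.$$
Let $K$ be this operator divided by $|\lambda_1|$. Its eigenvalues $\theta_j$ decrease in absolute value, and
$$\theta_0=\frac{|X|}N-1,\qquad\theta_1=-1,\qquad e:=\theta_2=q^{1-k}\frac{[k-1]}{[n-k-1]}.$$

The first lemma says that a pencil contains either very little or nearly all of a large intersecting family.

**Lemma 4.** *Let $F$ be intersecting and $\Pi$ a pencil. Write $|F\cap\Pi|=xN$, $|F\setminus\Pi|=yN$, $\alpha=x+y$ and $\rho=(\theta_0-e)/(\theta_0+1)$. Then*
$$xy\le e(1-x)(e+\rho y), \tag{2}$$
$$(1+e)(x-e)\,y\le e^2(1-\alpha). \tag{3}$$

*Proof.* By duality we may assume that $\Pi$ is the pencil of a point $P$. Put $\langle f,g\rangle=N^{-1}\sum_{A}f(A)g(A)$, so that $\langle1,1\rangle=\theta_0+1$. The form
$$\Phi(f,g)=e\langle f,g\rangle-\langle f,Kg\rangle+\rho\langle f,1\rangle\langle g,1\rangle$$
is positive semidefinite, since it vanishes on $E_0$ and $\theta_j\le e$ for $j\ge1$.

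Take $f=1_{F\cap\Pi}-x1_\Pi$ and $g=1_{F\setminus\Pi}$. Since $\Pi$ and $F$ are independent and $\langle f,1\rangle=0$,
$$\Phi(f,f)=ex(1-x),\qquad \Phi(g,g)=ey+\rho y^2.$$
A $k$-space not through $P$ has exactly $|\lambda_1|$ neighbours in $\Pi$, as one sees in $V/P$. Hence $\Phi(f,g)=x\langle1_\Pi,Kg\rangle=xy$. Cauchy–Schwarz gives (2) if $xy>0$, and (2) is trivial otherwise. Replacing $\rho<1$ by $1$ and rearranging gives (3). ∎

For the rest of Sections 2 and 3, let $n=2k$, $k\ge4$, $Q=q^k$ and $\gamma=q^{k(k-1)}$. Then
$$|X|=(Q+1)N,\qquad \theta_0=Q,\qquad e=q/Q,\qquad \theta_3=-qe^2.$$

Let $\mathbb E$ denote the average over $X$. For a nonempty family $F$, put $\phi=1_F/\mathbb E1_F$. Let $\phi_j$ be its component in $E_j$, and let $W_j=\mathbb E\phi_j^2$.

For a point or hyperplane $Y$, let $d(Y)$ be the proportion of members of $F$ incident with $Y$, and put $w(Y)=d(Y)-1/(Q+1)$. Let $\mu$ be the maximum of $w$ over all points and hyperplanes, and set
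$$s_2=\sum_{P\text{ point}}w(P)^2,\qquad c_1=\frac{Q(Q-1)}{(Q+1)(Q^2-q)},\qquad c_2=c_1\frac{Q(Q-q)}{(Q+q)(Q^2-q^3)}.$$

**Lemma 5.** *We have $s_2=c_1W_1$. If $s_2>0$, then $\mu>0$ and*
$$\mu-\frac{s_2}{[2k]\,\mu}\ \ge\ \frac{1+e}2\Big(c_1(W_1-1)-\sqrt{q(q+1)c_2W_2}\Big). \tag{4}$$

*Proof.* **Moments.** Counting the points of $A$ and of $A\cap H$, for $A\in F$, gives
$$\sum_Pw(P)=0,\qquad w(H)=e\sum_{P\le H}w(P)\quad\text{for each hyperplane }H.$$
In particular $\sum_Hw(H)=0$. Put $s_3=\sum_Pw(P)^3$ and $s_3^*=\sum_Hw(H)^3$. Let $T$ be the sum of $w(P)w(P')w(P'')$ over ordered triples of points spanning at most a line, and put $T'=T/(Q^2-q^2)$.

Let $U$ be a uniformly random $m$-space, and let $p_i$ be the probability that it contains a given $i$-space. Then $p_{i+1}=p_i(q^m-q^i)/(Q^2-q^i)$. Since $\sum_Pw(P)=0$, the second and third moments of $\sum_{P\le U}w(P)$ are $(p_1-p_2)s_2$ and
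$$(p_1-p_2)s_3+(p_2-p_3)T=(p_1-p_2)\big(s_3+(q^m-q)T'\big).$$
For $m=2k-1$ we have $[2k](p_1-p_2)=e^{-2}$, so
$$\sum_Hw(H)^2=s_2,\qquad s_3^*=es_3+(1+e)(Q-q)T'.$$
From now on take $m=k$, so that $p_1-p_2=c_1$. The function $g=\sum_Pw(P)1_P\in E_1$ therefore satisfies
$$\mathbb Eg^2=c_1s_2,\qquad \mathbb Eg^3=\frac{c_1(s_3+s_3^*)}{1+e}.$$

For every point $P$ we have $\mathbb E(g1_P)=c_1w(P)$ and $\mathbb E(\phi_11_P)=w(P)$. Thus $\phi_1=g/c_1$, which gives $s_2=c_1W_1=\mathbb E(\phi g)$. As $\phi$ is a probability density and $g^2\in E_0+E_1+E_2$,
$$s_2^2\le\mathbb E(\phi g^2)=c_1s_2+\frac{s_3+s_3^*}{1+e}+\mathbb E(\phi_2g^2). \tag{5}$$

**The last term of (5).** For a line $L$, let $\psi(L)=\sum w(P)w(P')$, summed over the $q(q+1)$ ordered pairs of distinct points of $L$. By Cauchy–Schwarz, $\sum_L\psi(L)^2\le q(q+1)s_2^2$.

Let $\psi'$ be the orthogonal projection of $\psi$ onto the space of functions that sum to zero over the lines through each point. Then $\psi-\psi'$ has the form $L\mapsto\sum_{P\le L}t(P)$. Consequently $g^2$ differs from $G=\sum_L\psi'(L)1_L$ by an element of $E_0+E_1$.

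The sum of $\psi'$ over the lines meeting $L$ in a point is $-(q+1)\psi'(L)$. Its sum over the lines skew to $L$ is therefore $q\psi'(L)$. Hence
$$\mathbb EG^2=\big(p_2-(q+1)p_3+qp_4\big)\sum_L\psi'(L)^2=c_2\sum_L\psi'(L)^2 .$$
It follows that $\mathbb E(\phi_2g^2)=\mathbb E(\phi_2G)\le s_2\sqrt{q(q+1)c_2W_2}$.

**The middle term of (5).** If $s_2>0$ then $\mu>0$, because $\sum_P w(P)=0$. Expanding $\sum_P(\mu-w(P))(w(P)+t)^2\ge0$ with $t=s_2/([2k]\mu)$ gives $s_3\le s_2(\mu-t)$. The same bound holds for $s_3^*$. Substituting into (5) and dividing by $s_2$ gives (4). ∎

**Lemma 6.** *Let $F$ be intersecting and $P$ a point. Let $r$ be the number of distinct spaces $P+B$ with $B\in F$ and $P\not\le B$. Then at most $rQ$ members of $F$ miss $P$. If $r\ge2$, at most $N-(1+1/q)\gamma$ members contain $P$. If $q=2$ and $r\ge4$, at most $N-\frac85\gamma$ do.*

*Proof.* Each space $P+B$ has $Q$ hyperplanes missing $P$, which gives the first claim.

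Each $k$-space $C=(P+B)/P$ has $\gamma$ complements in $V/P$. None of them is $A/P$ with $P\le A\in F$, since such an $A$ would be disjoint from $B$.

Two distinct such spaces $C,C'$ have at most $(1-1/q)\gamma$ common complements. Indeed, a random complement of $C$ is the kernel of a random projection onto $C$, and it complements $C'$ only if this projection is injective on $C'$. Extend a basis of $C\cap C'$ to one of $C'$. The image of the last basis vector is uniform in $C$ and independent of the other images. So injectivity has probability at most $1-1/q$.

Thus two spaces $C$ exclude at least $(1+1/q)\gamma$ members of the pencil. For $q=2$, four of them exclude at least $(4\gamma)^2/(4\gamma+12\gamma/2)=\frac85\gamma$, by Cauchy–Schwarz. ∎

## 3. Stability and the Hilton–Milner theorem

### Proof of Theorem 3

We have $W_0=1$ and $\sum_jW_j=(Q+1)/\alpha$. Since $F$ is independent, $\sum_j\theta_jW_j=0$. Put
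$$W'=\sum_{j\ge3}W_j,\qquad\Delta=\frac{(Q+1)(1-\alpha)}\alpha,\qquad\zeta=\frac{qe^2}{1-qe^2}.$$
Then $W_1\ge Q+eW_2-qe^2W'$, and so
$$\Delta=W_1-Q+W_2+W'\ge(1+e)W_2+(1-qe^2)W'.$$
Hence $\alpha\le1$ and
$$(1+e)W_2\le\Delta,\qquad W_1\ge Q+eW_2-\zeta\big(\Delta-(1+e)W_2\big). \tag{6}$$
Choose a point or hyperplane attaining $\mu$, and define $x,y$ for its pencil as in Lemma 4. Thus $d:=x/\alpha=\mu+1/(Q+1)$.

**Case (a).** We have $c_1\le1/(Q+1)$ and $c_2\le c_1/Q$. Also
$$c_1(Q-1)\ge1-\frac3Q\ge1-\frac{3e}2,\qquad c_1\zeta\Delta\le\frac{\zeta(1-\alpha)}\alpha\le\frac{qe^2}\alpha\le\frac e2.$$
So (6) gives $c_1(W_1-1)\ge1-2e>0$. Moreover
$$\sqrt{q(q+1)c_2W_2}\le\sqrt{\frac{(q+1)e(1-\alpha)}\alpha}\le\sqrt{\frac{1-8e}2}\le\frac1{\sqrt2}-2e.$$
Lemma 5 now gives $d>\mu\ge\frac12(1-1/\sqrt2)>0.146$.

By (2) we have $(x-e)y\le e^2$. Since $e\le\alpha/8$, this implies $(d-\frac18)(1-d)\le\frac1{64}$. That inequality fails at $d=0.146$ and at $d=0.98$, so by concavity it fails in between. Thus $d>0.98$ and $x-e>\frac56\alpha$. Now (3) gives $y\le\kappa(1-\alpha)$.

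**Cases (b) and (c).** Let $\tau$ be the assumed lower bound on $\alpha$. With $\Lambda$ as in the table below, $\Delta\le(1+e)\Lambda$. By (6), we have $W_2\le\Lambda$ and $s_2\ge c_1(Q-\zeta(1+e)\Lambda)$. Also the bracket in (4) is at least $f(W_2)$, where
$$f(t)=c_1\big(Q-1+et-\zeta(1+e)(\Lambda-t)\big)-\sqrt{6c_2t}.$$
The function $f$ is convex and $f'(\Lambda)<0$, so $f(W_2)\ge f(\Lambda)$. The left side of (4) increases with $\mu$. We obtain the following bounds.

| | (b) | (c) |
|---|---|---|
| $Q,\ e,\ \zeta$ | $32,\ 1/16,\ 1/127$ | $16,\ 1/8,\ 1/31$ |
| $\rho$ | $511/528$ | $127/136$ |
| $c_1$ | $0.029413\ldots$ | $0.055581\ldots$ |
| $6c_2$ | $0.004904\ldots$ | $0.016734\ldots$ |
| $\Lambda$ | $79.4$ | $17.05$ |
| $f'(\Lambda)$ | $<-0.001$ | $<-0.006$ |
| $f(\Lambda)$ | $>0.433$ | $>0.417$ |
| $s_2$ | $>0.92$ | $>0.85$ |
| $\mu$, by (4) | $>0.233$ | $>0.247$ |
| $x=\alpha d$ | $>x_0:=0.074$ | $>x_0:=0.143$ |

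Put $y_0=1/32$ in (b) and $y_0=0.024$ in (c). We claim that $y<y_0$.

Inequality (2) remains true when $x$ or $y$ is decreased. So if $y\ge y_0$, then (2) holds at some point of the segment from $(x_0,\tau-x_0)$ to $(\tau-y_0,y_0)$. Along this segment $xy-e(1-x)(e+\rho y)$ is concave, and it is positive at both ends:

| case | $(x,y)$ | $xy$ | $e(1-x)(e+\rho y)$ |
|---|---|---|---|
| (b) | $(0.074,\ 0.20725)$ | $>0.01533$ | $<0.01523$ |
| (b) | $(1/4,\ 1/32)$ | $>0.0078$ | $<0.0044$ |
| (c) | $(0.143,\ 0.327)$ | $>0.0467$ | $<0.0462$ |
| (c) | $(0.446,\ 0.024)$ | $>0.0107$ | $<0.0103$ |

This contradiction proves the claim. Hence $x>\tau-y_0$ and $x>8y$.

In (b) we have $x>1/4$, and (3) gives $y\le(1-\alpha)/51$.

In (c), assume by duality that the pencil belongs to a point $P$. Here $N=11811$ and $\gamma=4096$. Since $0.446N>N-\frac85\gamma$, Lemma 6 gives $r\le3$.

- If $r=0$, then $y=0$.
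- If $r=1$, then $yN\le16$ and $N-|F|\ge4096-16$.
- If $r\in\{2,3\}$, then $yN\le48$ and $N-|F|\ge6144-48=127\cdot48$.

In each case $yN\le(N-|F|)/127$. ∎

### Proof of Theorem 2

The family $\mathcal M(P,T)$ is intersecting, lies in no pencil, and has $N-\gamma+Q$ members. Let $F$ be an intersecting family in no pencil, with $|F|\ge N-\gamma+Q$.

The three leading terms of the Gaussian coefficient give $N\ge\gamma(1+q^{-1}+2q^{-2})$. Hence
$$\alpha>1-\frac\gamma N\ge\frac{q+2}{q^2+q+2}\ge\frac1q.$$
So Theorem 3(c) applies if $(q,k)=(2,4)$, and Theorem 3(a) applies otherwise. In both cases $\kappa<1/q$. Up to duality, there is therefore a point $P$ missed by fewer than $\gamma/q$ members of $F$.

If $r\ge2$ in Lemma 6, then $|F|<N-\gamma$, a contradiction. Since $F$ lies in no pencil, $r=1$. Let $T$ be the unique space $P+B$. Then $F\subseteq\mathcal M(P,T)$, and comparing sizes gives equality. ∎

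## 4. The subspaces missed by a set of pencils

Let $\mathcal P$ be a set of $a$ points and $\mathcal H$ a set of $b$ hyperplanes. A subspace is *free* if it contains no point of $\mathcal P$ and lies in no hyperplane of $\mathcal H$. Configurations without free $k$-spaces are studied in [1, 3]. We need the following quantitative statement.

**Proposition 7.** *Let $n=2k$, $k\ge4$, $Q=q^k$ and $h=q^{k-1}$. Suppose that $m:=a+b=Q+h-\varepsilon$ with $\varepsilon\ge1$, and let $zN$ be the number of free $k$-spaces.*

1. *If $q\ge3$, then $z\ge\varepsilon/3$.*
2. *If $q=2$ and $k\ge5$, then $z\ge\frac{h+2}{4h}\,\varepsilon$.*
3. *If $(q,k)=(2,4)$, then $z>0.4659\,\varepsilon-0.4186$.*

We first prove two lemmas over $\mathbb F_2$. We also use the bound
$$2^{k(n-k)}\Big/{n\brack k}_2>\prod_{i\ge1}(1-2^{-i})>0.288. \tag{7}$$

**Lemma 8.** *Let $R$ be a power of 2. Let $B$ be a subset of an $\mathbb F_2$-space with $0\in B$ and $|B|=R+u$, where $0\le u\le R$. Then the number $\nu(B)$ of unordered pairs in $B$ with sum outside $B$ is at least $u(R-u)$.*

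*Proof.* We use induction on $u$, the case $u=0$ being trivial. Let $u\ge1$, and let $G$ be the span of $B$.

If $|G|=2R$, then for each of the $R-u$ vectors $v\in G\setminus B$, at least $u$ cosets of $\{0,v\}$ lie in $B$. This gives the bound. So assume $|G|\ge4R$.

Choose a hyperplane $H$ of $G$ minimising $t=|B\setminus H|\ge1$. Each element of $B\setminus H$ has sum outside $B$ with at least $|B|-2t$ elements of $B\cap H$. Thus
$$\nu(B)\ge\nu(B\cap H)+t(R+u-2t).$$
If $t\le u$, induction gives $\nu(B)\ge u(R-u)+3t(u-t)$. If $u<t\le(R-u)/2$, it suffices to note that
$$t(R+u-2t)-u(R-u)=(t-u)(R-u-2t)\ge0.$$

In the remaining case $t>R/3$. For each nontrivial character $\xi$ of $G$ we have $\hat B(\xi):=\sum_{v\in B}\xi(v)\le|B|-2t$. Therefore
$$2\nu(B)=\frac1{|G|}\sum_\xi\hat B(\xi)^2\big(|B|-\hat B(\xi)\big)\ge2t|B|\Big(1-\frac{|B|}{4R}\Big)\ge\frac{3tR}2.$$
Hence $\nu(B)\ge R^2/4\ge u(R-u)$. ∎

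The next lemma is a mixed version, over $\mathbb F_2$, of Metsch's bound [12] on the number of subspaces missing a point set.

**Lemma 9.** *Let $l,j\ge1$ and $R=2^l$. In $\mathbb F_2^{\,l+j}$ take at most $a$ points, where $0\le a<2R$, and $b$ hyperplanes. Put $s=R-a$ and $\eta=2R-1-a$. Let $\delta_j=s(s-1)/(2R)$ if $j\ge2$ and $s\ge1$, and $\delta_j=0$ otherwise. Then the set $Z$ of free $j$-spaces satisfies*
$$|Z|\ge R^{j-1}\big(\eta+\delta_j-2^{1-j}(R-1)b\big).$$

*Proof.* We use induction on $j$. For $j=1$ this is the union bound. Let $j\ge2$. Adding points if necessary, assume that there are exactly $a$.

For a point $Y\notin\mathcal P$, the members of $Z$ through $Y$ correspond to the free $(j-1)$-spaces in the quotient by $Y$. The configuration there consists of the images of $\mathcal P$ and of the $b_Y$ hyperplanes of $\mathcal H$ through $Y$.

*Case $b\ge1$.* Fix $H_0\in\mathcal H$, and choose $2^{j-1}R-a$ points $Y$ outside $H_0$ and not in $\mathcal P$. Each other hyperplane has $2^{j-2}R$ points outside $H_0$, so $\sum_Yb_Y\le(b-1)2^{j-2}R$. Each member of $Z$ has $2^{j-1}$ points outside $H_0$. By induction,
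$$2^{j-1}|Z|\ge R^{j-2}\Big((2^{j-1}R-a)(\eta+\delta_{j-1})-R(R-1)(b-1)\Big).$$
Since $a\eta=R(R-1)-s(s-1)$, this reads
$$\frac{|Z|}{R^{j-1}}\ge\eta-2^{1-j}(R-1)b+\Big(1-\frac a{2^{j-1}R}\Big)\delta_{j-1}+\frac{s(s-1)}{2^{j-1}R}.$$
The last two terms sum to at least $\delta_j$. This is immediate if $s\le0$ or $j=2$. Otherwise their sum is at least $(1-2^{1-j}+2^{2-j})\delta_j$.

*Case $b=0$, $s\ge1$.* There are $(2^j-1)R+s-1$ points $Y\notin\mathcal P$. Summing over them gives
$$(2^j-1)|Z|\ge\big((2^j-1)R+s-1\big)R^{j-2}(\eta+\delta_{j-1}).$$
This suffices for $j\ge3$. For $j=2$ it gives $|Z|\ge R\eta+(s-1)\eta/3$, which suffices because $2\eta\ge3s$.

*Case $b=0$, $s\le0$.* For $Y\notin\mathcal P$, let $r_Y$ be the number of pairs in $\mathcal P$ with sum $Y$. The image of $\mathcal P$ modulo $Y$ has $a-r_Y$ points. Lemma 8, applied to $\mathcal P\cup\{0\}$ with $u=1-s$, gives $\sum_Yr_Y\ge(1-s)\eta$. Hence
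$$(2^j-1)|Z|\ge R^{j-2}\sum_{Y\notin\mathcal P}(\eta+r_Y)\ge(2^j-1)R^{j-1}\eta.\qquad∎$$

### Proof of Proposition 7

Let $Z$ be the set of free $k$-spaces. Call a $k$-space *private* if it is incident with exactly one element of $\mathcal P\cup\mathcal H$. Let $n_1$ and $n_2$ count the private spaces for which this element is a point and a hyperplane, respectively. There are $mN$ incidences in total, so
$$n_1+n_2\ge2(|X|-|Z|)-mN=(2Q+2-m-2z)N. \tag{8}$$

Let $S$ be a $(k-1)$-space containing no point of $\mathcal P$. Suppose it lies in $b_S$ hyperplanes of $\mathcal H$ and in $u(S)$ free $k$-spaces. In $V/S$, the first hyperplane covers $[k]$ points and each further one covers at most $h$ new points. Therefore
$$u(S)\ge(q+1-b_S)h-a,\qquad\text{and}\quad u(S)\ge[k+1]-a\ \text{ if }b_S=0. \tag{9}$$
Also, if a $k$-space $U$ lies in no hyperplane of $\mathcal H$, then $\sum_{S<U}b_S\le b$.

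Consider the triples $(U,S,A)$ in which $U$ is private with point $P$, the space $S$ is one of the $h$ hyperplanes of $U$ missing $P$, and $S<A\in Z$. Such a triple is determined by $A$, $S$ and $P$.

**The case $q\ge3$.** By (9), each $U$ lies in at least $h((q+1)h-a)-hb=h\varepsilon$ triples. Each $A$ lies in at most $a[k]\le\frac32ah$ triples. So $\varepsilon n_1\le\frac32a|Z|$, and dually $\varepsilon n_2\le\frac32b|Z|$. With (8), this gives
$$z\ge\varepsilon\,\frac{Q-h+\varepsilon}{\frac32(Q+h)+\frac12\varepsilon}\ge\frac\varepsilon3,$$
since $Q\ge3h$.

**The case $q=2$, $\min(a,b)\le h$.** By duality assume $b\le h$. Put $s=Q-a$ and $s'=h-b\ge0$, so that $\varepsilon=s+s'$. Lemma 9 with $l=j=k$ gives
$$|Z|\ge2^{k(k-1)}\big(s+(2-1/h)s'+\delta_k\big).$$
By (7), $z>0.288\,\varepsilon$. This suffices for $k\ge5$, where $\frac{h+2}{4h}\le\frac9{32}$.

For $k=4$ we get $z\ge0.3467\,(s+\frac{15}8s'+\delta_4)$. So it is enough to check that
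$$0.3467\,(s+\delta_4)-0.4659\,s+0.4186>0.$$
This is clear for $s\le0$. For $s\ge1$ the left side is at least $0.0108s^2-0.1301s+0.4186$, which has negative discriminant.

**The case $q=2$, $a,b>h$.** Put $\bar a=2h-a$ and $\bar b=2h-b$. Both lie in $[1,h-1]$. Define
$$\omega_a=\frac{2\bar a}{2h-1+\bar a}\le\frac{\bar a}h<1,$$
and define $\omega_b$ in the same way. Give a triple weight $\omega_a$ if $b_S=0$, and weight 1 otherwise.

By (9), the triples with given $U$ and $S$ have total weight at least $\bar a(2-b_S)$. So those with given $U$ have total weight at least $\bar a\bar b$.

At most $b$ of the $2h-1$ hyperplanes of a free space $A$ have $b_S>0$. So the triples with given $A$ have total weight at most $a(b+(\bar b-1)\omega_a)$.

Adding the dual count and using (8), we obtain
$$z\ge\frac{h+2+\varepsilon}{2+\Gamma},\qquad\text{where }\ \Gamma=\frac{2ab+a(\bar b-1)\omega_a+b(\bar a-1)\omega_b}{\bar a\bar b}. \tag{10}$$
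Now $\varepsilon<h$, $ab=\bar a\bar b+2h(h-\varepsilon)$ and $\bar a\bar b=h\varepsilon+(a-h)(b-h)\ge h\varepsilon$. Therefore
$$\Gamma\le2+\frac{4(h-\varepsilon)}\varepsilon+\frac mh\le\frac{4h}\varepsilon+1,$$
and so
$$z\ge\varepsilon\,\frac{h+2+\varepsilon}{4h+3\varepsilon}\ge\frac{h+2}{4h}\,\varepsilon.$$
This completes part 2.

For $k=4$ we have $a,b\ge9$ and $m\le23$, and by duality we may take $a\ge b$. If $m\le20$, we evaluate (10) directly. If $m\ge21$, we use $\Gamma\le15m/(\bar a\bar b)\le15m/(7(25-m))$.

| case | $\varepsilon$ | $\Gamma\le$ | $z>$ | $0.4659\varepsilon-0.4186$ |
|---|---|---|---|---|
| $(a,b)=(9,9)$ | 6 | 4.71 | 2.384 | 2.3768 |
| $(10,9)$ | 5 | 5.79 | 1.925 | 1.9109 |
| $(10,10)$, $(11,9)$ | 4 | 7.26 | 1.51 | 1.4450 |
| $m=21$ | 3 | 11.25 | 0.981 | 0.9791 |
| $m=22$ | 2 | 15.72 | 0.67 | 0.5132 |
| $m=23$ | 1 | 24.65 | 0.41 | 0.0473 |

This completes part 3. ∎

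## 5. Proof of Theorem 1

**Upper bounds.** These constructions are known [2, 3, 4]. Every $k$-space meets a fixed $(n-k+1)$-space, which gives a colouring with $[n-k+1]$ colours.

For $n=2k$, fix $U<T$ of dimensions $k$ and $k+1$. Use the pencils of the $q^k$ points of $T$ outside $U$, and of the $q^{k-1}$ hyperplanes containing $U$ but not $T$. If $A$ contains none of these points, then $(A+U)\cap T=U$. Hence $A$ lies in one of these hyperplanes.

**The counting argument.** Let $M$ be the claimed chromatic number. Suppose that $X$ is partitioned into $M-1$ intersecting families, possibly empty, of sizes $\alpha_iN$. Put
$$\sigma=\sum_i(1-\alpha_i)=M-1-|X|/N.$$

In each case we choose $\tau<1$ and $\kappa$ so that every class with $\alpha_i\ge\tau$ lies in a pencil, apart from at most $\kappa(1-\alpha_i)N$ members. Let $t$ be the number of classes with $\alpha_i<\tau$, and put $\varepsilon=t+1$.

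Take the pencils of the large classes. If some coincide, add others so that there are exactly $M-\varepsilon$. Each of the $zN$ spaces outside these pencils is in a small class or is an exceptional member of a large class. Thus
$$z\le\tau t+\kappa\big(\sigma-(1-\tau)t\big). \tag{11}$$
In particular, we have a contradiction whenever
$$z\ge\tau\varepsilon\qquad\text{and}\qquad\kappa\sigma<\tau. \tag{12}$$

### The case $n=2k$, $k\ge4$

Here $\sigma=q^{k-1}-2<1/e$. Theorem 3 allows the following choices, and Proposition 7 then gives (12).

| case | $\tau$ | $\kappa$ | $\kappa\sigma$ |
|---|---|---|---|
| $q\ge3$ | $1/3$ | $3.6\,e^2$ | $<3.6/27$ |
| $q=2$, $k\ge6$ | $1/4$ | $4.8\,e^2$ | $<4.8/32$ |
| $q=2$, $k=5$ | $9/32$ | $1/51$ | $14/51$ |

For $(q,k)=(2,4)$, take $\tau=0.47$ and $\kappa=1/127$. As $\sigma=6$, inequality (11) gives
$$z\le0.4659\,t+0.0473=0.4659\,\varepsilon-0.4186.$$
This contradicts part 3 of Proposition 7.

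### The case $n=2k+1$, $q=2$, $k\ge3$

Here $M=2^{k+2}-1$ and $\sigma<2^{k+1}-4$. Take $\tau=2^{k^2-1}/N$, which exceeds $0.288$ by (7). Lemma 9 with $l=k+1$, $j=k$, $a=M-\varepsilon$ and $b=0$ gives $z\ge\tau\varepsilon$. It remains to find an admissible $\kappa$ with $\kappa\sigma<\tau$.

If $k=3$, then $\tau N=256$. By (1), an intersecting family in no pencil has at most $211$ members. So $\kappa=0$ is admissible.

Let $k\ge4$, and let $F$ be intersecting with $|F|=\alpha N\ge\tau N$. Embed $V$ as a hyperplane of $V^+=\mathbb F_2^{2k+2}$. Let $F^+$ consist of the $(k+1)$-spaces of $V^+$ that meet $V$ in a member of $F$. This family is intersecting. Each member of $F$ has $2^{k+1}$ extensions, so
$$|F^+|\ge2^{k(k+1)}>0.288{2k+1\brack k}.$$
By Theorem 3(a) or (b), some point or hyperplane of $V^+$ is incident with more than $\frac89$ of $F^+$.

A hyperplane of $V^+$, or a point outside $V$, is incident with at most half of the extensions of each member of $F$. So the element found is a point of $V$, and it lies in more than $\frac89$ of the members of $F$. Apply Lemma 4 in $V$ to its pencil. We have $x>\frac89\tau$, and now
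$$e=2^{1-k}[k-1]/[k]<2^{-k}.$$

If $k\ge5$, then $x-e>0.256-\frac1{32}>0.22$. By (3), $\kappa=e^2/0.22$ is admissible, and
$$\kappa\sigma<2^{1-k}/0.22<0.288<\tau.$$

If $k=4$, then $\tau=32768/97155>0.337$, $e=7/120$ and $e^2/(1+e)<0.00322$. Since $x-e>0.241$, inequality (3) gives
$$y<0.00322\cdot0.663/0.241<0.009.$$
Hence $x>0.328$ and $x-e>0.269$. A second application of (3) shows that $\kappa=0.012$ is admissible. Since $\sigma<28$, we get $\kappa\sigma<0.336<\tau$.

Thus (12) holds for every $k\ge3$, and Theorem 1 is proved. ∎
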